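\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dint}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\conv}{\operatorname{conv}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}

\title{\bf A law of large numbers for the face numbers of high-dimensional Gaussian polytopes}
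\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Consider the convex hull of $n$ independent standard Gaussian points in $\RR^d$, where $d/n\to\delta\in(0,1)$. Its expected face numbers are known from the work of Affentranger and Schneider, Vershik and Sporyshev, and Donoho and Tanner. We prove that the number of $k$-faces, divided by its expectation, converges to $1$ in $L^1$, uniformly in $k\in\{0,\ldots,d-1\}$. This includes the facets and the whole range beyond the weak neighbourliness threshold, where only an exponentially small fraction of the $(k+1)$-subsets span a face. The proof is a second moment computation, which rests on an extremal property of a Gaussian integral over three rays. The analogous statement is false for the Poisson zero cell, whose dual is the limiting convex hull of the intersection points of Poisson hyperplanes: in high dimensions it typically has exponentially fewer vertices than it has on average.
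\end{abstract}

\section{Introduction}

For several random polytopes, and dually for several cells cut out by random hyperplanes, the expected number of $k$-dimensional faces is known exactly in every dimension. One example is the polytope $\conv\zeta$ which Baci, Bonnet and Th\"ale \cite{BBT} obtained as the limit of the convex hull of the intersection points of Poisson hyperplanes. It is dual to the Poisson zero cell, whose mean face numbers are due to Kabluchko \cite{Kab20,Kab23}. As in \cite{BBT}, much of the interest in such formulas comes from computational geometry, where one wants to predict the complexity of a random instance. In high dimensions, however, the expectations are exponentially large and may be carried by very rare instances. We ask whether they describe what one actually sees.

For $\conv\zeta$ they do not, as a short argument shows (Proposition \ref{prop:zero}). Our main subject is the most studied model in high dimensions, the \emph{Gaussian polytope}
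\[
P_{n,d}:=\conv\{X_1,\ldots,X_n\},
\]
where $X_1,\ldots,X_n$ are independent standard Gaussian vectors in $\RR^d$. Its number $f_k(P_{n,d})$ of $k$-faces is distributed like that of a random projection of a regular simplex \cite{BV94}, and $\EE f_k(P_{n,d})$ is an explicit sum of products of angles \cite{AS}. If the origin is an interior point of $P_{n,d}$, the dual polytope is the zero cell of the hyperplanes $\{\langle X_i,\cdot\,\rangle=1\}$. In that case $f_{d-1}(P_{n,d})$ counts the intersection points which are vertices of this cell, or the basic feasible solutions of a random linear program.

For fixed $d$, laws of large numbers, variance asymptotics and central limit theorems are available \cite{HR,BV07,CY}. Their proofs use that a face interacts only with few nearby points. This is no longer so when $d$ is proportional to $n$. In that regime Vershik and Sporyshev \cite{VS} and Donoho and Tanner \cite{DT05} analysed the expectations and found a \emph{weak neighbourliness threshold} for $k/n$, which has become central in compressed sensing \cite{DT09,ALMT}. Below the threshold $\EE f_k$ is asymptotic to the largest possible value $\binom{n}{k+1}$, so that concentration is automatic. Above it, and in particular for facets, only an exponentially small fraction of the subsets span a face. There Markov's inequality bounds $f_k$ from above, but we are not aware of a matching lower bound, even on the exponential scale. The more recent results on facet numbers in high dimensions \cite{BLR,BO} also concern expectations. We prove that the expectations are asymptotically exact for all $k$.

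\begin{maintheorem}[Theorem \ref{thm:main}]
Let $n\to\infty$ and $d/n\to\delta\in(0,1)$. Then
\[
\max_{0\le k\le d-1}\ \EE\,\Bigl|\frac{f_k(P_{n,d})}{\EE f_k(P_{n,d})}-1\Bigr|\longrightarrow0 .
\]
\end{maintheorem}

In particular, the exponential growth rates of the means are those of a typical realisation (Corollary \ref{cor:rate}). For instance, with probability tending to one, $2d$ Gaussian points in $\RR^d$ span $(2.44\ldots+o(1))^d$ facets. We do not treat the regimes $d/n\to0$ and $d/n\to1$.

The proof starts from a classical identity, which expresses $f_k$ through internal angles of facets. Each facet is then marked by two vectors in $\RR^n$: the heights of the points above it, and the barycentric coordinates of a random direction in it. We bound the pair correlation of these marks by means of the Kac--Rice formula, and split the second moment according to the overlaps of the two marks. This strategy is borrowed from the study of critical points in spin glasses, see Subag \cite{Subag}. Its success depends on two facts. First, large overlaps are exponentially negligible for all $\delta$ and all $k$ at or above the threshold. We reduce this to maximising a Gaussian integral over three rays in the plane, which can be done explicitly. Second, the constant factors produced by small overlaps and by correlated determinants multiply to exactly $1$.

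Section \ref{sec:prelim} fixes the notation and introduces the marks. Section \ref{sec:lemmas} contains the extremal property and the bound on the pair correlation. The second moment is evaluated in Section \ref{sec:second}. In Section \ref{sec:faces} we deduce the main theorem and then turn to the Poisson zero cell.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{General notation}

We write $\omega_d$ for the surface area of the unit sphere in $\RR^d$ and $\Pi_E$ for the orthogonal projection onto a subspace $E$. Only proper faces are counted, so $f_k(P)=0$ if $k\ge\dim P$. The letters $C$ and $\gamma$ denote large and small positive constants. They may change from line to line and may depend on the limiting parameters, but never on $n$.

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and put $\psi(x):=\varphi(x)-x\Phi(-x)$. Then
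\begin{equation}\label{eq:psi}
\psi'(x)=-\Phi(-x),\qquad \psi(-x)=\psi(x)+x,\qquad \frac{\psi(x)}{\varphi(x)}=\int_0^\infty y\,e^{-xy-y^2/2}\,\dint y .
\end{equation}
Thus $\psi$ and $\psi/\varphi$ are positive and strictly decreasing. For $p\in(0,1)$ there is a unique $a=a(p)>0$ with
\begin{equation}\label{eq:a}
p=\frac{\varphi(a)}{\psi(-a)},\qquad\text{or equivalently}\qquad 1-p=\frac{a\Phi(a)}{\psi(-a)} .
\end{equation}
It decreases in $p$, so that $\kappa_W(p):=\psi(a)/\psi(-a)$ increases in $p$. This is the weak threshold for $k/n$ when $d/n\to p$.

We also put $\tau(b):=\psi(b)\Phi(b)/\varphi(b)$, and note that $\tau(b)+\tau(-b)=1$. The law $N(-b,1)$ has mean $\psi(b)/\Phi(-b)$ when conditioned to be positive, and mean $-\psi(-b)/\Phi(b)$ when conditioned to be negative. The mixture of these two laws is centred if and only if the second has weight $\tau(b)$. Both means decrease strictly in $b$, and it follows that $\tau$ is a decreasing homeomorphism from $\RR$ onto $(0,1)$.

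\subsection{Log-concave densities}

Linear images of log-concave random vectors are log-concave. We use two further facts, in dimension at most five.
\begin{itemize}
\item[(L1)] A log-concave density with covariance matrix $\Sigma$ is at most $C(\det\Sigma)^{-1/2}$ everywhere and at least $\gamma(\det\Sigma)^{-1/2}$ at its mean \cite[Theorem 5.14]{LV}.
\item[(L2)] If log-concave laws converge weakly to a non-degenerate Gaussian law, their densities converge uniformly \cite[Proposition 2]{CS}.
\end{itemize}
The first of these has the following consequence.
\begin{itemize}
\item[(L3)] Let $d$ independent log-concave variables have variances in $[\gamma,C]$ and a centred sum. Conditionally on the sum being zero, any $\lceil d/2\rceil$ of them have a joint density, with respect to their unconditional law, which is bounded uniformly in $d\ge2$.
\end{itemize}
Indeed, that density is the ratio of a value of the density of the sum of the remaining variables and the density of the full sum at zero. Treating two halves separately, we see that weak laws of large numbers survive the conditioning.

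\subsection{Marked facets and an angle identity}\label{sec:marks}

Let $n>d\ge4$, $m:=n-d$ and $V:=\{x\in\RR^n\mid x_1+\cdots+x_n=0\}$. Orthogonal complements of subspaces of $V$ are taken in $V$. With $\bar X$ the average of the points, define
\[
A\colon\RR^d\to V,\qquad (Au)_i:=\langle X_i-\bar X,u\rangle .
\]
In orthonormal bases $A$ is a standard Gaussian matrix, and its adjoint is $A^*\lambda=\sum_i\lambda_iX_i$. For $J\subset\{1,\ldots,n\}$ with $|J|=d$, let $E_J$ be the $(d-1)$-dimensional space of vectors in $V$ supported on $J$. Then $E_J^\perp$ consists of the vectors in $V$ which are constant on $J$, and has dimension $m$.

Given $A$, let $u$ be one of the two unit vectors with $\Pi_{E_J}Au=0$, chosen by a fair coin. It is normal to the hyperplane through the points $X_i$, $i\in J$. Let $\Lambda\in E_J$ be the preimage under $A^*$ of a standard Gaussian vector in $u^\perp$, and let $\chi$ be an independent $\chi_{d-1}$-distributed variable. The \emph{mark} of $J$ consists of
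\[
\xi:=Au,\qquad \theta:=\frac{\Lambda}{\norm\Lambda},\qquad r:=\frac{\sqrt d}{\norm\Lambda},\qquad \lambda:=\chi\theta .
\]
Marks of different sets are conditionally independent given $A$.

The pair $(u,\Lambda)$ depends on $A$ only through $\Pi_{E_J}A$, whose law is invariant under rotations of $E_J$. Hence $\xi$, $\lambda$ and $r$ are independent, and $\xi$ and $\lambda$ are standard Gaussian vectors in $E_J^\perp$ and $E_J$. Moreover $r^2$ is distributed like $d\chi_2^2/\chi_{d-1}^2$ with independent chi-square variables, since a Gaussian vector in $\RR^d$ has $\chi_2$-distributed distance from the span of $d-2$ others. In particular $r$ is tight as $d\to\infty$.

Let $s\in\RR^n$ arise from $\xi$ by subtracting its common value on $J$ from every coordinate. Then $s$ vanishes on $J$, and $(s_i)_{i\notin J}$ is distributed like $(t+g_i)_{i\notin J}$ with independent $t\sim N(0,1/d)$ and $g_i\sim N(0,1)$. We add such a variable $t$ to the mark, by sampling it from its conditional law given $s$. Finally, we put
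\begin{gather*}
\cE_{J,j}:=\{s_i>0\text{ for all }i\notin J,\text{ and $\lambda$ has exactly $j$ negative coordinates}\},\\
N_j:=\sum_{|J|=d}\PP(\cE_{J,j}\mid A).
\end{gather*}

For a polytope $P$, let $T_k(P)$ be the sum of the internal angles $\beta(G,F)$ over all facets $F$ and all $k$-faces $G\subset F$, where $\beta(F,F)=1$. The first identity below is the classical formula for angle deficiencies \cite{Shephard,Gruenbaum}. Sign patterns of centred Gaussian vectors, as in the second, appear in a similar role in \cite{FNP}.

\begin{lemma}\label{lem:angles}
Let $P=P_{n,d}$, $0\le k\le d-1$ and $K:=k+1$, and let $\pi$ be the projection onto an independent uniform subspace of dimension $d-2$. Almost surely,
\[
f_k(P)=T_k(P)+\EE[f_k(\pi P)\mid P]\qquad\text{and}\qquad T_k(P)=2\sum_{j=0}^{K}\binom{d-j}{K-j}N_j .
\]
\end{lemma}
\begin{proof}
Almost surely the $k$-faces of $\pi P$ correspond to the $k$-faces $G$ of $P$ whose tangent cone meets the plane $\ker\pi$ only at the origin. For every other $k$-face, this plane meets the boundary of the tangent cone in exactly two rays. The expected number of such rays belonging to a facet $F\supset G$ is $2\beta(G,F)$. Summing over $F$ and $G$ gives the first identity.

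If $J$ spans a facet, exactly one choice of $u$ makes $s$ positive outside $J$, and otherwise none does. The internal angle of this facet at the face spanned by $I\subset J$ is the conditional probability that $\lambda\ge0$ on $J\setminus I$. If $\lambda$ has $j$ negative coordinates, there are $\binom{d-j}{K-j}$ such sets $I$ of size $K$.
\end{proof}

\section{Preparatory lemmas}\label{sec:lemmas}

\subsection{A Gaussian integral over three rays}

On the event $\cE_{J,j}$ each pair $(s_i,\lambda_i)$ belongs to
\[
\TT:=\{(s,\lambda)\in\RR^2\mid s\ge0,\ s\lambda=0\}.
\]
This set consists of the three rays $\{s>0\}$, $\{\lambda>0\}$, $\{\lambda<0\}$ and their common endpoint, and we equip it with the length measure. Fix $p\in(0,1)$ and let $a=a(p)$. For $\alpha\in\RR$, let $w_\alpha$ take the values $a$, $\psi(-\alpha a)$ and $\psi(\alpha a)$ on the three rays, in this order. Define $Q_\alpha(x,y):=x^2-2\alpha xy+y^2$ and
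\[
Z_\alpha(x,y):=\frac1{\sqrt{2\pi}\,\psi(-a)}\int_\TT w_\alpha(s,\lambda)\,e^{-Q_\alpha(s-x,\lambda-y)/2}\,\dint(s,\lambda).
\]

\begin{lemma}\label{lem:rays}
We have $Z_\alpha(a,0)=1$ for all $\alpha\in\RR$. For $\alpha\in[0,1]$,
\[
Z_\alpha(x,y)=1-(1-\alpha^2)\,\Gamma_\alpha(x,y),
\]
where $\Gamma_\alpha(x,y)\ge0$ is continuous in $(\alpha,x,y)\in[0,1]\times\RR^2$ and vanishes only for $(x,y)=(a,0)$.
\end{lemma}
\begin{proof}
Put $b:=\alpha a$ and $c:=1-\alpha^2$. Completing squares and using \eqref{eq:psi}, we find
\[
\psi(-a)Z_\alpha(x,y)=a\,e^{-cy^2/2}\,\Phi(x-\alpha y)+e^{-cx^2/2}\bigl(\psi(b)+b\,\Phi(y-\alpha x)\bigr).
\]
At $(a,0)$ the right-hand side is $a\Phi(a)+\varphi(a)=\psi(-a)$. We now differentiate, and use that $e^{-cy^2/2}\varphi(x-\alpha y)=e^{-cx^2/2}\varphi(y-\alpha x)$. This gives
\begin{align*}
\psi(-a)\,\partial_yZ_\alpha(x,y)&=-c\,a\,y\,e^{-cy^2/2}\,\Phi(x-\alpha y),\\
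\psi(-a)\,\partial_xZ_\alpha(x,0)&=c\,e^{-cx^2/2}\bigl(a\psi(\alpha x)-x\psi(\alpha a)\bigr).
\end{align*}
For $\alpha\ge0$ the last bracket decreases strictly in $x$ and vanishes at $x=a$. Integrating from $(a,0)$ to $(x,0)$ and then to $(x,y)$ proves the claim.
\end{proof}

Let $\nu_\alpha$ be the probability measure on $\TT$ whose density is the normalised integrand of $Z_\alpha(a,0)$, and let $b=\alpha a$. By \eqref{eq:a} the three rays have masses $1-p$, $p\,\tau(-b)$ and $p\,\tau(b)$. On the first ray $s$ follows a truncated $N(a,1)$ law, and on each of the other two $\lambda$ follows a truncated $N(-b,1)$ law. Integration by parts and \eqref{eq:a} show that
\begin{equation}\label{eq:moments}
\nu_\alpha\ \text{has mean $(a,0)$ and covariance matrix }\operatorname{diag}(1-p,\,p).
\end{equation}
Consequently the $\nu_\alpha$-mean of minus the logarithm of the density of $\nu_{\alpha'}$ is
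\begin{equation}\label{eq:S}
S(\alpha,\alpha'):=\log\bigl(\sqrt{2\pi e}\,\psi(-a)\bigr)-\int\log w_{\alpha'}\,\dint\nu_\alpha .
\end{equation}
This is a smooth function of $\alpha'\in\RR$, which by Gibbs' inequality is minimal at $\alpha'=\alpha$. Hence
\begin{equation}\label{eq:quadratic}
S(\alpha,\alpha')-S(\alpha,\alpha)\le C(\alpha-\alpha')^2,\qquad\alpha,\alpha'\in[0,1].
\end{equation}

\subsection{The pair correlation of the marks}

We first bound a mixed moment of two Gaussian determinants. For a linear map $\Sigma$ on $V$, we write $\Sigma|_F$ for its compression to a subspace $F$.

\begin{lemma}\label{lem:det}
Let $G$ have $N$ independent columns with law $N(0,\Sigma)$ on $V$, where $\Sigma$ is positive definite. Let $F,F'\subset V$ have dimension $N$, and suppose that $\Pi_F\Sigma\Pi_{F'}$ has rank at most $l\le N$. Then
\[
\EE\bigl[\det(\Pi_FG)^2\det(\Pi_{F'}G)^2\bigr]\le(N!)^2\det(\Sigma|_F)\det(\Sigma|_{F'})\frac{(N+1)(N+2)}{(N-l+1)(N-l+2)} .
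\]
\end{lemma}
\begin{proof}
Passing to canonical coordinates in $F$ and $F'$ produces the factor $\det(\Sigma|_F)\det(\Sigma|_{F'})$. It leaves two standard Gaussian $N\times N$ matrices whose last $N-l$ rows are independent of each other and of all remaining rows. Integrating out these rows gives $((N-l)!)^2\,\EE[W^2W'^2]$, where $W$ and $W'$ are the volumes spanned by the first $l$ rows. By the Cauchy--Schwarz inequality, $\EE[W^2W'^2]\le\EE W^4=\prod_{i=N-l+1}^Ni(i+2)$.
\end{proof}

Consider now two sets $J$ and $J'$, and use primes for the mark of $J'$. Put $h:=|J\setminus J'|$, $E:=E_J$, $E':=E_{J'}$, $F:=E\cap\xi'^\perp$ and $F':=E'\cap\xi^\perp$. The two \emph{overlaps} are
\[
\rho_1:=\frac{\langle\xi,\xi'\rangle}{\norm\xi\norm{\xi'}}\qquad\text{and}\qquad\rho_2:=\langle\theta,\theta'\rangle .
\]
We also need
\[
z:=\sqrt d\,\langle\xi',\theta\rangle,\qquad v:=\frac{\norm{\Pi_E\xi'}^2}{d},\qquad\beta:=1-\norm{\Pi_{F'}\theta}^2,
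\]
and the quantities $z',v',\beta'$ obtained by exchanging the two marks. Define
\begin{align*}
M&:=\frac{\omega_{d-1}}{\omega_d}\int_{-1}^1(1-q^2)^{-\frac{m+6}2}\exp\Bigl(\frac{2q\langle\xi,\xi'\rangle-q^2\norm\xi^2-q^2\norm{\xi'}^2}{2(1-q^2)}\Bigr)\,\dint q,\\
I(z,v,\beta)&:=\int_0^{n^{1/4}}\Bigl(\beta+\frac{r^2}d\Bigr)\Bigl(v+\frac{z^2}{dr^2}\Bigr)\Bigl(1+\frac{r^2}d\Bigr)^{-\frac{d+2}2}e^{-z^2/(2r^2)}\,\dint r .
\end{align*}

\begin{lemma}\label{lem:pair}
Let $h\ge4$. The law of $(\xi,\theta,\xi',\theta')$, restricted to the event $\{r,r'\le n^{1/4}\}$, has a density with respect to the product of the laws of $(\xi,\theta)$ and $(\xi',\theta')$ which is at most
\[
\cL:=\frac{d^3}{(h-3)^2}\,M\,(1-\rho_2^2)^{-\frac{d+2}2}\,I(z,v,\beta)\,I(z',v',\beta').
\]
\end{lemma}
\begin{proof}
Since $\dim(E+E')\ge d$, almost surely $u'\ne\pm u$. We apply the Kac--Rice formula \cite[Chapter 6]{AW} to the zeros of $(u,u')\mapsto(\Pi_EAu,\Pi_{E'}Au')$ on pairs of non-parallel unit vectors. For a non-negative weight $H=H(A,u,u')$ it says that the expected sum of $H$ over the four zeros is
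\[
\iint\int_{E^\perp}\int_{E'^\perp}\phi_q(\xi,\xi')\,\EE[DD'H\mid Au=\xi,\,Au'=\xi']\,\dint\xi'\,\dint\xi\,\dint u\,\dint u' .
\]
Here $q=\langle u,u'\rangle$, $\phi_q$ is the density of $(Au,Au')$ on $V\times V$, and $D$ is the absolute determinant of $\Pi_EA\colon u^\perp\to E$. The function $\phi_0$ is $(2\pi)^{-(d-1)}$ times the standard Gaussian density on $E^\perp\times E'^\perp$. The ratio $\phi_q/\phi_0$ is $(1-q^2)^{-(n-1)/2}$ times the exponential in the definition of $M$.

Given $A$ and $u$, the vector $\Lambda$ has density $(2\pi)^{-(d-1)/2}D\,e^{-\norm{A^*\Lambda}^2/2}$ on $E$. We write $\Lambda=\ell\theta$ and recall that each zero is selected with probability $1/4$. The density we are looking for is therefore $c_d^2$ times the average, over independent uniform $u$ and $u'$, of
\begin{equation}\label{eq:KR}
\frac{\phi_q}{\phi_0}\iint(\ell\ell')^{d-2}\,\EE\Bigl[D^2D'^2e^{-(\ell^2\norm{A^*\theta}^2+\ell'^2\norm{A^*\theta'}^2)/2}\Bigm|Au=\xi,\,Au'=\xi'\Bigr]\dint\ell\,\dint\ell' .
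\end{equation}
The integration is over $\ell,\ell'\ge\sqrt d\,n^{-1/4}$, and by the duplication formula
\[
c_d=\tfrac12\,\omega_d\,\omega_{d-1}(2\pi)^{-(d-1)}=\frac1{(d-2)!}.
\]

Let $G$ be the restriction of $A$ to $\{u,u'\}^\perp$. Its $d-2$ columns are not affected by the conditioning. The remaining unit vector of $u^\perp$ is mapped to $(\xi'-q\xi)/\sqrt{1-q^2}$, and $\Pi_E\xi=0$. Hence
\[
D^2=\frac{dv}{1-q^2}\det(\Pi_FG)^2\qquad\text{and}\qquad\norm{A^*\theta}^2\ge\frac{z^2}d+\norm{G^*\theta}^2 .
\]
The weight $\exp(-(\ell^2\norm{G^*\theta}^2+\ell'^2\norm{G^*\theta'}^2)/2)$ changes the covariance of the columns of $G$ into $\Sigma:=(\mathrm{Id}+\ell^2\theta\theta^*+\ell'^2\theta'\theta'^*)^{-1}$ and contributes the factor $(\det\Sigma)^{(d-2)/2}$. We have
\[
(\det\Sigma)^{-1}=(1+\ell^2)(1+\ell'^2)-\ell^2\ell'^2\rho_2^2\ge(1+\ell^2)(1+\ell'^2)(1-\rho_2^2).
\]
Moreover $\norm{\Pi_{F^\perp}\theta}^2=z^2/(d^2v)$ and $\norm{\Pi_{F^\perp}\theta'}^2=\beta'$. Jacobi's identity for complementary minors thus gives
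\[
\det(\Sigma|_F)=\det\Sigma\,\det(\Sigma^{-1}|_{F^\perp})\le\det\Sigma\,\Bigl(1+\frac{\ell^2z^2}{d^2v}\Bigr)(1+\beta'\ell'^2),
\]
and similarly for $F'$.

The map $\Pi_F\Sigma\Pi_{F'}$ has rank at most $|J\cap J'|+2=d-h+2$. We apply Lemma \ref{lem:det} with $N=d-2$. Its last factor is at most $d^2/(h-3)^2$, and $(N!)^2$ cancels $c_d^2$. So $c_d^2$ times \eqref{eq:KR} is at most
\[
\frac{\phi_q}{\phi_0}\,(1-q^2)^{-2}\,\frac{d^2}{(h-3)^2}\,(1-\rho_2^2)^{-\frac{d+2}2}
\]
times the product of
\[
\int\ell^{d-2}(1+\ell^2)^{-\frac{d+2}2}(1+\beta\ell^2)\Bigl(dv+\frac{\ell^2z^2}d\Bigr)e^{-\ell^2z^2/(2d)}\,\dint\ell
\]
and its primed version. The substitution $\ell=\sqrt d/r$ turns this integral into $\sqrt d\,I(z,v,\beta)$. Finally, $q$ has density $(\omega_{d-1}/\omega_d)(1-q^2)^{(d-3)/2}$, and averaging over $q$ produces $M$.
\end{proof}

We record some properties of $I$. It increases in $v$ and $\beta$, and it decreases in $|z|$ if $v\ge2/d$. For $\beta\le1$ and $v\le C$ its integrand is at most $C(1+r^2/4)^{-2}e^{-z^2/(4r^2)}$, whence
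\begin{equation}\label{eq:Ibound}
I(z,v,\beta)\le C\min\bigl\{(1+z^2)^{-1},\ e^{-z^2/(4\sqrt n)}\bigr\}.
\end{equation}
Integrating first over $z$ we see that, uniformly in such $v$ and $\beta$,
\begin{equation}\label{eq:Imass}
\int_\RR I(z,v,\beta)\,\dint z=\sqrt{2\pi}\,v\beta+o(1),\qquad d\to\infty .
\end{equation}

\section{Convergence of the second moment}\label{sec:second}

This section is devoted to the following statement.

\begin{proposition}\label{prop:N}
Let $d/n\to p\in(0,1)$ and $j/d\to\tau(b)$, where $0\le b\le a(p)$. Then $N_j/\EE N_j\to1$ in $L^1$.
\end{proposition}

Throughout the section we keep these assumptions and write $a=a(p)$, $\alpha:=b/a\in[0,1]$ and $\nu:=\nu_\alpha$.

\subsection{The law of a single mark}

Let $\QQ$ be the law of the mark of a uniformly chosen set $J$, conditioned on $\cE_{J,j}$. The \emph{type} of an index $i$ is the ray containing $(s_i,\lambda_i)$, so that the three types occur $m$, $d-j$ and $j$ times.

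Under $\QQ$ the variable $t$ has density proportional to $e^{-dt^2/2}\Phi(t)^m$. By \eqref{eq:a} and Laplace's method it converges to $a$ in probability. Define $b_n\to b$ by $\tau(b_n)=j/d$. Let $\nu_{n,t}$ be the law on $\TT$ which gives the rays the masses $m/n$, $(d-j)/n$ and $j/n$, and which is a truncated $N(t,1)$ law on the first ray and a truncated $N(-b_n,1)$ law on each of the others. Under this law $\lambda$ is centred. Since
\begin{equation}\label{eq:shift}
\prod_{i\in J}\varphi(\lambda_i)=e^{db_n^2/2}\prod_{i\in J}\varphi(\lambda_i+b_n),\qquad\lambda\in E_J,
\end{equation}
we obtain the following description.
\begin{itemize}
\item[(R)] Under $\QQ$ and given $t$, the pairs $(s_i,\lambda_i)$ form an independent sample from $\nu_{n,t}$, conditioned on the type counts $(m,d-j,j)$ and on $\sum_i\lambda_i=0$.
\end{itemize}
By Stirling's formula these counts have probability at least $\gamma/n$. Given the types, the density of $n^{-1/2}\sum_i\lambda_i$ at zero lies in $[\gamma,C]$, by (L1). Together with \eqref{eq:shift} this also yields
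\[
\EE N_j=e^{o(n)}\,\frac{n!}{m!\,(d-j)!\,j!}\,e^{-d(a^2-b^2)/2}\,\Phi(a)^m\,\Phi(-b)^{d-j}\,\Phi(b)^j .
\]
Inserting the masses of the three rays under $\nu$, we get
\begin{equation}\label{eq:first}
\frac1n\log\EE N_j\longrightarrow\log\psi(-a)-\int\log w_\alpha\,\dint\nu>0 .
\end{equation}
The limit is positive because $\psi(\pm b)\le\psi(-a)$ and $a<\psi(-a)$.

By (R) and (L3) there are $\varepsilon_n\to0$ and $C$ such that, with $\QQ$-probability tending to one, the empirical measure of the pairs $(s_i,\lambda_i)$ has Prokhorov distance at most $\varepsilon_n$ from $\nu$, and
\[
|t-a|\le\varepsilon_n,\qquad\max_i\,(s_i+|\lambda_i|)\le\log n,\qquad\sum_i(s_i+|\lambda_i|)^3\le Cn .
\]
A mark with these properties is called \emph{typical}. All estimates below are uniform over typical marks. Their empirical first and second moments converge to those in \eqref{eq:moments}. In particular $\xi_i=s_i-a+o(1)$, $\norm\xi^2\sim m$ and $\norm\lambda^2\sim d$.

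\subsection{Proof of Proposition \ref{prop:N}}

Let $N^*$ be defined like $N_j$, with the additional requirements that the mark is typical and that $r\le n^{1/4}$. Then $N^*\le N_j$ and $\EE N^*\sim\EE N_j$. It is therefore enough to show that $\EE(N^*)^2\le(1+o(1))(\EE N_j)^2$.

\paragraph{First part of the proof: Reduce to the pair correlation.}
Each summand of $N^*$ is at most one. The pairs $(J,J')$ with $h<\eta n$ thus contribute at most $\bigl(\sum_{i<\eta n}\binom ni\bigr)^2\,\EE N_j$ to the second moment. By \eqref{eq:first} we can fix $\eta>0$ so that this is $o((\EE N_j)^2)$.

Call a pair of marks \emph{admissible} if both are typical and $h\ge\eta n$. The variables $\chi$ and $t$ are attached to each mark by independent randomisation, so Lemma \ref{lem:pair} still applies when they are included. It remains to prove that
\begin{equation}\label{eq:goal}
\limsup_{n\to\infty}\ \EE_{\QQ\otimes\QQ}\bigl[\cL\,\ind{\text{admissible}}\bigr]\le1 .
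\end{equation}

For admissible pairs we have $|\rho_1|,|\rho_2|\le1-\gamma$. Indeed, on the at least $\eta n$ indices in $J'\setminus J$ the vector $\lambda$ vanishes and $\xi'$ is constant. Since $\nu$ has a bounded density, typicality implies that on these indices $\lambda'$ has squared norm at least $\gamma n$, and $\xi$ has squared distance at least $\gamma n$ from every constant vector.

Next we estimate $M$. With $w:=\norm\xi\norm{\xi'}=m+o(n)$, its integrand is at most
\[
(1-q^2)^{-\frac{m+6-w}2}e^{wf(q)},\qquad f(q):=-\frac12\log(1-q^2)+\frac{q\rho_1-q^2}{1-q^2}.
\]
One computes $f'(q)=(\rho_1-q)(1+q^2)/(1-q^2)^2$, so that $f(\rho_1)-f(q)\ge(q-\rho_1)^2/2$. As $|q|\to1$, this difference grows like $(1-q^2)^{-1}$, uniformly in $|\rho_1|\le1-\gamma$. Hence $|\log(1-q^2)|\le C(\rho_1^2+f(\rho_1)-f(q))$, and the integrand is at most
\[
(1-\rho_1^2)^{-(1+o(1))m/2}\,e^{-(1-o(1))m(q-\rho_1)^2/2}.
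\]
Since $\omega_{d-1}/\omega_d\sim\sqrt{d/(2\pi)}$, we conclude that admissible pairs satisfy
\begin{equation}\label{eq:L}
\cL\le(1+o(1))\sqrt{\frac p{1-p}}\;\frac{d^3}{h^2}\;\frac{I(z,v,\beta)\,I(z',v',\beta')}{(1-\rho_1^2)^{(1+o(1))m/2}\,(1-\rho_2^2)^{(1+o(1))d/2}} .
\end{equation}
Note also that $v,v'\le C$, so that \eqref{eq:Ibound} is available.

From now on we fix a typical first mark and a value $t'$ with $|t'-a|\le\varepsilon_n$. Probabilities and expectations refer to the second mark, as described by (R). We write $\rho:=(\rho_1,\rho_2)$.

\paragraph{Second part of the proof: Large overlaps.}
Fix $\rho_0>0$. We show that the admissible pairs with $\norm\rho\ge\rho_0$ contribute $o(1)$ to \eqref{eq:goal}.

Let $\varepsilon>0$. If $|\langle\xi',\lambda\rangle|$ or $|\langle\xi,\lambda'\rangle|$ exceeds $\varepsilon n$, then $\cL\le\exp(Cn-\gamma\varepsilon^2n^{3/2})$ by \eqref{eq:Ibound} and \eqref{eq:L}. We discard these pairs. The remaining values of $\rho$ lie in a compact subset of $(-1,1)^2\setminus\{0\}$, which we cover by finitely many discs of radius $\varepsilon$ centred in it. Consider one disc, with centre $(c_1,c_2)$, and let $\mathcal D$ be the event that the pair is admissible, has not been discarded, and has $\rho$ in this disc. Put
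\[
\sigma_l:=\sqrt{1-c_l^2}\quad(l=1,2),\qquad x_i:=\frac{a+c_1\xi_i}{\sigma_1},\qquad y_i:=\frac{c_2\lambda_i}{\sigma_2}.
\]
For large $n$, \eqref{eq:L} gives
\begin{equation}\label{eq:Llarge}
\cL\le\sigma_1^{-m}\sigma_2^{-d}e^{C\varepsilon n}\qquad\text{on }\mathcal D .
\end{equation}

On $\mathcal D$ the vectors $(\xi'-c_1\xi)/\sigma_1$ and $(\lambda'-c_2\lambda)/\sigma_2$ have squared norms $m+O(\varepsilon n)$ and $d+O(\varepsilon n)$. Their scalar product is $O(\varepsilon n)$, because $\langle\xi,\lambda\rangle=\langle\xi',\lambda'\rangle=0$. For any $\alpha'\in[0,1]$ we therefore have
\begin{equation}\label{eq:Omega}
\sum_{i=1}^nQ_{\alpha'}\Bigl(\frac{s_i'}{\sigma_1}-x_i,\ \frac{\lambda_i'}{\sigma_2}-y_i\Bigr)\le n+C\varepsilon n .
\end{equation}
Let $\Omega\subset\TT^n$ be the set of points with type counts $(m,d-j,j)$ which satisfy \eqref{eq:Omega}. Write $\prod_iZ_{\alpha'}(x_i,y_i)$ as an integral over $\TT^n$, substitute $(s_i'/\sigma_1,\lambda_i'/\sigma_2)$ for the $i$-th variable, and restrict the integral to $\Omega$. In view of \eqref{eq:S} this shows that
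\begin{equation}\label{eq:vol}
\operatorname{vol}(\Omega)\le\sigma_1^m\sigma_2^d\,e^{nS(\alpha,\alpha')+C\varepsilon n}\prod_{i=1}^nZ_{\alpha'}(x_i,y_i).
\end{equation}

To turn volume into probability, we remove the constraint $\sum_i\lambda_i'=0$. We do so by increasing the absolute value of the first non-zero coordinate of $\lambda'$ by an independent uniform variable from $[0,1]$. This preserves the types and changes the sum in \eqref{eq:Omega} by $O(\log n)$, which we absorb into $C\varepsilon n$. The original vector can be recovered from the modified one. By (R), the modified vector has a density on $\TT^n$ which is at most $Cn^{3/2}$ times the density of $\nu_{n,t'}^{\otimes n}$ at the original vector. On each ray the logarithm of the density of $\nu_{n,t'}$ is a quadratic polynomial whose coefficients converge to those for $\nu$. For typical marks the bound is thus $e^{-nS(\alpha,\alpha)+o(n)}$, and so
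\begin{equation}\label{eq:prob}
\QQ(\mathcal D)\le e^{-nS(\alpha,\alpha)+o(n)}\operatorname{vol}(\Omega).
\end{equation}

We now use Lemma \ref{lem:rays}. The integral
\[
\int\min\Bigl\{1,\ \Gamma_{\alpha'}\Bigl(\frac{a+c_1(s-a)}{\sigma_1},\frac{c_2\lambda}{\sigma_2}\Bigr)\Bigr\}\,\nu(\dint(s,\lambda))
\]
is continuous in $(\alpha',c_1,c_2)$ and positive for $(c_1,c_2)\ne0$. By compactness and the typicality of the first mark, $\sum_i\Gamma_{\alpha'}(x_i,y_i)\ge\gamma_0n$ for large $n$, where $\gamma_0>0$ does not depend on $\varepsilon$, on $\alpha'$ or on the disc. Combining this with \eqref{eq:quadratic}, \eqref{eq:Llarge}, \eqref{eq:vol} and \eqref{eq:prob}, we arrive at
\[
\limsup_{n\to\infty}\frac1n\log\EE[\cL\,\mathbf 1_{\mathcal D}]\le C(\alpha-\alpha')^2-\gamma_0(1-\alpha'^2)+C\varepsilon .
\]
If $\alpha<1$ we take $\alpha'=\alpha$. If $\alpha=1$ we take $\alpha'<1$ close to $1$. In both cases the right-hand side is negative for small $\varepsilon$.

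\paragraph{Third part of the proof: Tail bounds for small overlaps.}
Define
\begin{gather*}
Y_1:=\frac{\langle\xi,s'\rangle}{(1-p)\sqrt n},\qquad Y_2:=\frac{\langle\lambda,\lambda'\rangle}{p\sqrt n},\qquad Y:=(Y_1,Y_2),\\
Y_3:=\frac{\langle\lambda,s'\rangle}{\sqrt{p(1-p)n}},\qquad Y_4:=\frac{\langle\xi,\lambda'\rangle}{\sqrt{p(1-p)n}},\qquad Y_5:=\frac1{\sqrt n}\sum_i\lambda_i' .
\end{gather*}
Since $\xi,\lambda\in V$, we may replace $s'$ by $\xi'$ here. For typical marks, $\sqrt n\,\rho_l=(1+o(1))Y_l$ for $l=1,2$, while $z$ and $z'$ equal $(1+o(1))\sqrt{p(1-p)n}$ times $Y_3$ and $Y_4$.

Consider the six sequences $\ind{i\in J}$, $\xi_i$, $\lambda_i$, $\xi_i^2$, $\lambda_i^2$ and $\xi_i\lambda_i$. Their averages over all indices converge to $p$, $0$, $0$, $1-p$, $p$ and $0$. Let $\cB$ be the event that their averages over each of the three type classes of the second mark are within $n^{-1/4}$ of their overall averages. This event depends on the second mark only through its types. The pair is \emph{balanced} if $\cB$ holds and also holds with the marks exchanged. The coordinates of the second mark are exchangeable. By Hoeffding's inequality for sampling without replacement \cite{Hoe63}, the probability that it is typical but the pair is not balanced is at most $C\exp(-\gamma\sqrt n/\log^4n)$.

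For balanced typical pairs, $h/d$, $v$ and $v'$ tend to $1-p$. So do $\beta$ and $\beta'$. Indeed, the restriction of $\theta$ to $J'$ has squared norm $p+o(1)$, and on $J'$ the vectors $\theta$, $\xi$ and $(1,\ldots,1)$ are asymptotically orthogonal. By \eqref{eq:Ibound}, \eqref{eq:Imass} and the monotonicity of $I$, there are thus deterministic probability densities $\Delta_n\le C\sqrt n$ on $\RR$, converging weakly to the unit mass at zero, such that
\[
\sqrt d\,I(z,v,\beta)\le(1+o(1))\sqrt{2\pi}\,(1-p)^{3/2}\Delta_n(Y_3),
\]
and likewise for the primed factor with $Y_4$. For balanced admissible pairs, \eqref{eq:L} becomes
\begin{equation}\label{eq:Lbal}
\cL\le(1+o(1))\,\frac{2\pi\sqrt{p(1-p)}\;\Delta_n(Y_3)\,\Delta_n(Y_4)}{(1-\rho_1^2)^{(1+o(1))m/2}\,(1-\rho_2^2)^{(1+o(1))d/2}} .
\end{equation}

Fix $\max\{p,1-p\}<\vartheta_1<\vartheta_2<1$. If $\rho_0$ is small and $\norm\rho<\rho_0$, the reciprocal of the denominator in \eqref{eq:Lbal} is at most $e^{\vartheta_1\norm Y^2/2}$. We claim that, if $\rho_0$ is small, then for all $y\in\RR^2$ with $\norm y\le3\rho_0\sqrt n$,
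\begin{align}
\QQ(\norm{Y-y}\le1)&\le Ce^{-\vartheta_2\norm y^2/2},\label{eq:tail1}\\
\EE\bigl[\Delta_n(Y_3)\Delta_n(Y_4)\,\mathbf 1_\cB\,\ind{\norm{Y-y}\le1}\bigr]&\le Ce^{-\vartheta_2\norm y^2/2}.\label{eq:tail2}
\end{align}

To see this, bound $\ind{\norm{Y-y}\le1}$ by $\exp(\langle y,Y\rangle-\norm y^2+\norm y)$, and tilt the product measure $\nu_{n,t'}^{\otimes n}$ by $e^{\langle y,Y\rangle}$. The laws $\nu_{n,t'}$ are uniformly sub-Gaussian. Their cumulant generating functions therefore differ from their second-order Taylor polynomials by at most $C\norm\cdot^3$ on all of $\RR^2$. When we sum over the coordinates, the linear terms cancel because $\xi,\lambda\in V$. By typicality the normalising constant of the tilt is at most
\[
\exp\bigl((1+o(1))\norm y^2/2+C\norm y^3/\sqrt n\bigr)\le\exp\bigl((1+C\rho_0)\norm y^2/2\bigr).
\]
It remains to check that the conditioning in (R), whose normalising factor is at least $\gamma/n$, costs only a constant. For this we need three facts about the tilted measure:
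\begin{itemize}
\item the type counts $(m,d-j,j)$ have probability at most $C/n$;
\item given any types with these counts, $Y_5$ has density at most $C$;
\item given any types with these counts in $\cB$, the vector $(Y_3,Y_4,Y_5)$ has density at most $C$.
\end{itemize}
Call $i$ moderate if $|\xi_i|+|\lambda_i|\le R$, for a large constant $R$. By the bound on third moments, the other indices contribute at most $Cn/R$ to $\sum_i(1+\xi_i^2+\lambda_i^2)$. At moderate indices the tilt is bounded, so the three type probabilities and the three conditional variances are bounded below. The characteristic function of the first two counts is then at most $e^{-\gamma n\norm\cdot^2}$ in modulus on $[-\pi,\pi]^2$, and Fourier inversion gives the first fact. Given the types, the coordinates are independent truncated Gaussian variables, and the moderate indices alone make the relevant covariance matrices uniformly positive definite. The other two facts now follow from (L1). This proves \eqref{eq:tail1} and \eqref{eq:tail2}, and we fix $\rho_0$ accordingly.

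Cover the range of $Y$ by unit discs with centres $y\in\mathbb Z^2$. For unbalanced admissible pairs with $\norm\rho<\rho_0$ we have $\cL\le Cn\,e^{\vartheta_1\norm Y^2/2}$. By \eqref{eq:tail1} and H\"older's inequality they contribute $o(1)$ to \eqref{eq:goal}, since their probability decays faster than any power of $n$. By \eqref{eq:Lbal} and \eqref{eq:tail2}, the balanced admissible pairs with $\norm\rho<\rho_0$ and $\norm Y>L$ contribute at most $Ce^{-\gamma L^2}$.

\paragraph{Fourth part of the proof: Identify the constant.}
We are left with the balanced pairs with $\norm Y\le L$. Put
\[
U_i:=\Bigl(\frac{\xi_i}{\sqrt{1-p}},\frac{\lambda_i}{\sqrt p}\Bigr),\qquad U_i':=\Bigl(\frac{s_i'-a}{\sqrt{1-p}},\frac{\lambda_i'}{\sqrt p}\Bigr).
\]
Then $Y_1,\ldots,Y_4$ are the entries of $n^{-1/2}\sum_iU_i\otimes U_i'$. By \eqref{eq:moments}, $U_i'$ has identity covariance under $\nu$. We split it as $\mathrm{Id}=\Sigma_0+\Sigma_1$, where $\Sigma_0$ is the mean of the conditional covariance given the type and $\Sigma_1$ is the covariance of the conditional mean. The matrix $\Sigma_0$ is positive definite.

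Condition on types in $\cB$, but not yet on $Y_5=0$, and let $\mu$ be the conditional mean of $(Y_1,\ldots,Y_4)$. By Lyapunov's central limit theorem, $(Y_1,\ldots,Y_5)-(\mu,0)$ converges in distribution to a non-degenerate centred Gaussian vector. Its first four coordinates have covariance $\mathrm{Id}\otimes\Sigma_0$. They are independent of the fifth, because the averages of the $U_i$ over the type classes tend to zero. By (L2) the densities converge uniformly. This holds along every sequence of types in $\cB$. Hence, given also $Y_5=0$, the density of $(Y_1,\ldots,Y_4)$ is uniformly within $o(1)$ of that of $N(\mu,\mathrm{Id}\otimes\Sigma_0)$.

The types are in uniformly random order, and $\max_i\norm{U_i}=O(\log n)$. By the combinatorial central limit theorem \cite{Hoe51}, $\mu$ converges in distribution to $N(0,\mathrm{Id}\otimes\Sigma_1)$. Since $\QQ(\cB)\to1$, the density of $(Y_1,\ldots,Y_4)$ on the event $\cB$ converges uniformly to the standard Gaussian density on $\RR^4$. The factor $2\pi$ in \eqref{eq:Lbal} cancels $\varphi(0)^2$, so the remaining pairs contribute in the limit at most
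\[
\sqrt{p(1-p)}\int_{\RR^2}e^{((1-p)y_1^2+py_2^2)/2}\,\varphi(y_1)\varphi(y_2)\,\dint y=\frac{\sqrt{p(1-p)}}{\sqrt p\,\sqrt{1-p}}=1 .
\]
Letting $L\to\infty$ proves \eqref{eq:goal}, and with it Proposition \ref{prop:N}.\qed

\section{Convergence of the face numbers}\label{sec:faces}

\subsection{The law of large numbers}

\begin{theorem}\label{thm:main}
Let $n\to\infty$ and $d/n\to\delta\in(0,1)$. Then
\[
\max_{0\le k\le d-1}\ \EE\,\Bigl|\frac{f_k(P_{n,d})}{\EE f_k(P_{n,d})}-1\Bigr|\longrightarrow0 .
\]
\end{theorem}
\begin{proof}
Let $k=k(n)$ attain the maximum and put $K:=k+1$. Passing to subsequences, we may assume that $K/n\to\kappa\in[0,\delta]$.

\paragraph{Case where $\kappa<\kappa_W(\delta)$.}
This case is known \cite{VS,DT05}. We recall the usual argument, see \cite{ALMT}, in order to confirm our formula for the threshold. Almost surely, $X_1,\ldots,X_K$ span a face if and only if $\ker A^*$ contains no unit vector of the cone $\{\lambda\in V\mid\lambda_i\ge0\text{ for }i>K\}$. The kernel is a uniform subspace of codimension $d$ in $V$. By Gordon's theorem \cite{Gordon}, it avoids a closed set of unit vectors with probability tending to one if the squared Gaussian width $(\EE\sup_\lambda\langle g,\lambda\rangle)^2$ of the set is at most $(1-\gamma)d$.

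Let $a=a(\delta)$. Since $\langle g,\lambda\rangle=\sum_i(g_i-a)\lambda_i$ on $V$, the squared width is at most
\[
K\,\EE(g_1-a)^2+(n-K)\,\EE(g_1-a)_+^2=K(1+a^2)+(n-K)\bigl(\Phi(-a)-a\psi(a)\bigr).
\]
This increases linearly in $K$ and equals $\delta n$ for $K=\kappa_W(\delta)n$. Hence $\EE f_k\sim\binom nK$, and the claim follows from $f_k\le\binom nK$.

\paragraph{Case where $\kappa\ge\kappa_W(\delta)$.}
A projection of $P_{n,d}$ onto an independent uniform subspace of dimension $d'$ is distributed like $P_{n,d'}$. Iterating the first identity of Lemma \ref{lem:angles} and using Jensen's inequality, we obtain
\[
\EE f_k=\sum_{d'}\EE T_k(P_{n,d'})\qquad\text{and}\qquad\EE|f_k-\EE f_k|\le\sum_{d'}\EE\bigl|T_k(P_{n,d'})-\EE T_k(P_{n,d'})\bigr| ,
\]
where $d'$ runs through $d,d-2,\ldots$ as long as $d'\ge K$. It suffices to prove that $T_k(P_{n,d'})/\EE T_k(P_{n,d'})\to1$ in $L^1$ along every sequence with $K\le d'\le d$ and $d'/n\to p\in[\kappa,\delta]$.

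Define $b\ge0$ by $\psi(b)/\varphi(b)=\kappa/p$, and let now $a=a(p)$. As $\kappa_W$ is increasing,
\[
\frac{\psi(b)}{\varphi(b)}\ge\frac{\kappa_W(p)}p=\frac{\psi(a)}{\varphi(a)},\qquad\text{so that}\qquad b\le a .
\]
By the second identity of Lemma \ref{lem:angles}, $T_k/\EE T_k$ is a convex combination of the variables $N_j/\EE N_j$, taken in dimension $d'$. By symmetry, the weights form the law of the number of negative coordinates of a standard Gaussian vector in $\RR^{d'}$ which is conditioned to have sum zero and its last $d'-K$ coordinates positive.

As in \eqref{eq:shift}, this vector can be generated from $K$ variables with law $N(-b',1)$ and $d'-K$ such variables conditioned to be positive, for any $b'$. Their sum is centred if $\psi(b')/\varphi(b')=K/d'$, and then $b'\to b$. By (L3) the number of negative coordinates is $K\Phi(b)+o(n)=\tau(b)d'+o(n)$ in probability. So, apart from a total weight $o(1)$, only indices with $j/d'=\tau(b)+o(1)$ occur. Proposition \ref{prop:N} applies to every sequence of such indices, and this completes the proof.
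\end{proof}

The theorem turns every asymptotic formula for the means into a statement about typical realisations. We spell this out for the exponential rate, whose version for the means goes back to \cite{VS,DT05}.

\begin{corollary}\label{cor:rate}
Let $d/n\to\delta\in(0,1)$ and $k/n\to\kappa\in[\kappa_W(\delta),\delta]$, with $k\le d-1$. Let $a=a(\delta)$, and define $b\ge0$ by $\psi(b)/\varphi(b)=\kappa/\delta$. With the convention $0\log0=0$, we have in probability
\[
\frac1n\log f_k(P_{n,d})\longrightarrow\Psi(\delta,\kappa):=\log\psi(-a)-(1-\delta)\log a-(\delta-\kappa)\log b-\kappa\log\psi(b).
\]
\end{corollary}
\begin{proof}
Let $d'/n\to p\in[\kappa,\delta]$, and let $a$ and $b$ correspond to $p$. The computation leading to \eqref{eq:first} gives
\[
\EE T_k(P_{n,d'})=e^{o(n)}\binom n{d'}\binom{d'}Ke^{-d'(a^2-b^2)/2}\,\Phi(a)^{n-d'}\,\Phi(-b)^{d'-K}=e^{n\Psi(p,\kappa)+o(n)}.
\]
For $p>\kappa$ the expression defining $\Psi(p,\kappa)$ is stationary in $a$ and $b$, so $\partial_p\Psi=\log(a/b)\ge0$. The sum over $d'$ therefore has the exponential rate of its term $d'=d$, and Theorem \ref{thm:main} gives the claim.
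\end{proof}

For $\delta=\kappa=1/2$ one finds $a\approx0.506$, $b=0$ and $e^{2\Psi}\approx2.44$, which is the value quoted in the introduction.

\subsection{The Poisson zero cell}

Let $Z$ be the zero cell of a stationary and isotropic Poisson hyperplane process in $\RR^d$. The limiting polytope $\conv\zeta$ of \cite{BBT} is distributed like the dual of $Z$, for a suitable intensity. Thus $f_{d-1}(\conv\zeta)$ is distributed like $f_0(Z)$. The following observation shows that the analogue of Theorem \ref{thm:main} fails here, even on the exponential scale.

\begin{proposition}\label{prop:zero}
There is an absolute constant $\gamma>0$ such that $\PP\bigl(f_0(Z)\le e^{-\gamma d}\,\EE f_0(Z)\bigr)\to1$, as $d\to\infty$.
\end{proposition}
\begin{proof}
Up to scaling, the hyperplanes are $\{\langle g,\cdot\,\rangle=t\}$, where $(g,t)$ runs through a Poisson process on $\RR^d\times(0,\infty)$ whose intensity is the product of the standard Gaussian and the Lebesgue measure. Let $N$ be the number of points with $t\le\sqrt{2\pi}\,d$, and let $W$ be the sum of their vectors $g$. Given $N$, the vector $W$ has law $N(0,N\,\mathrm{Id})$. For every $\varepsilon>0$, the event $\mathcal A:=\{\norm W^2\le(1+\varepsilon)Nd\}$ therefore has probability tending to one.

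We apply the multivariate Mecke formula and substitute $t_i=\langle g_i,x\rangle$ for the $d$ hyperplanes through a vertex $x$. This gives
\[
\frac{\EE[f_0(Z)\mathbf 1_{\mathcal A}]}{\EE f_0(Z)}=\frac{\widetilde\EE\bigl[|\det(g_1,\ldots,g_d)|\,\mathbf 1_{\mathcal A}\bigr]}{\widetilde\EE|\det(g_1,\ldots,g_d)|},
\]
where the tilde refers to the following model. The point $x$ has density proportional to $e^{-\norm x/\sqrt{2\pi}}$. All Poisson points with $t<\langle g,x\rangle$ are deleted. Then $d$ points $(g_i,\langle g_i,x\rangle)$ are added, where the $g_i$ are independent standard Gaussian vectors conditioned on $\langle g_i,x\rangle>0$. The absolute determinant is a product of independent variables $\chi_1,\ldots,\chi_d$, so the ratio of its $L^2$ and $L^1$ norms is polynomial in $d$. By the Cauchy--Schwarz and Markov inequalities, it suffices to show that $\widetilde\PP(\mathcal A)$ is exponentially small for some $\varepsilon>0$.

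In the modified model $\norm x/\sqrt{2\pi}$ has a gamma law with shape parameter $d$. By Chernoff's bound, applied first to $\norm x$ and then conditionally on $x$, the variables $N/d$ and $\langle W,x\rangle/(d\norm x)$ converge to constants, with exponentially small probabilities for any fixed deviation. The first limit is positive. With a standard Gaussian variable $G$, the second is
\[
\EE\bigl[G\,\ind{G\le1}\mid G>0\bigr]+\sqrt{2\pi}\,\EE\bigl[G(1-G_+)_+\bigr]=2(\varphi(0)-\varphi(1))-\sqrt{2\pi}\bigl(\Phi(1)-\tfrac12\bigr)<0 .
\]
Given $x$ and $N$, the component of $W$ orthogonal to $x$ still has squared norm $N\chi_{d-1}^2$. Hence $\norm W^2/(Nd)$ converges exponentially fast to a constant larger than one, and any sufficiently small $\varepsilon$ will do.
\end{proof}

\end{document}
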